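\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sA}{\mathsf A}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
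\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Vanishing and positivity of Euler obstructions on Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the vanishing of the Euler
obstructions at a point of an arbitrary Poisson variety with finitely many
symplectic leaves. The sufficiency extends a theorem of Finkelberg and Kubrak.
We also prove that all Euler obstructions of symplectic singularities are
nonnegative, and that this fails for general Poisson varieties with finitely
many leaves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The characteristic cycle of a constructible complex is determined by the Euler
characteristics of its stalks and by a matrix of integers $e_{S',S}$ attached
to the stratification, the Euler obstructions. S.~Evens and
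I.~Mirkovi\'c~\cite{em} showed that this matrix is diagonal for the affine
Grassmannian, by making a torus act on the complex links without fixed points.

M.~Finkelberg and D.~Kubrak~\cite[Theorem~2.4]{fk} carried this over to a
Poisson variety $X$ stratified by finitely many symplectic leaves. They prove
that $e_{x,S}=0$ for a 0-dimensional leaf $x$ and all leaves $S\ne x$, under
three assumptions. First, $X$ is a cone with vertex $x$ and the bracket has
positive weight $w$. Second, the nonconstant homogeneous functions of degree
at most $w$ are exactly the components of the moment map of a reductive group.
Third, a maximal torus of this group fixes only $x$. They also note that the
obstruction equals 1 for the Kleinian singularities of types $D$ and $E$, where
the third assumption fails. We know of no more general vanishing theorem, and of
no general result on the obstructions when such a torus is absent.

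\subsection{}
We determine exactly when the vanishing holds (Theorem~\ref{main}).
Let $X$ be any Poisson variety with finitely many leaves, not necessarily
normal or conical, and let $x$ be a 0-dimensional leaf. Then {\em $e_{x,S}=0$
for all $S\ne x$ if and only if the semisimple part of some Hamiltonian vector
field on the formal neighbourhood of $x$ vanishes only at $x$}. The two
implications are proved in Sections~\ref{van} and~\ref{nonvan}. For a normal cone
of positive weight, the condition says that there is a Hamiltonian
$\BC^\times$-action with a single fixed point (Proposition~\ref{cone}).
So the first two assumptions of~\cite{fk} can be dropped, while the third, in
its formal version, is necessary.

In Section~\ref{sign} we turn to the obstructions which do not vanish.
If $X$ is formally a cone at each of its points, then {\em every $e_{S',S}$ is
nonnegative}: it counts the zeros in $S$ of a vector field
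(Theorem~\ref{positive}). By the recent proof of Kaledin's conjecture by
C.~Xu and Z.~Zhuang~\cite{xz}, which followed~\cite{no}, this covers all
symplectic singularities. For them the whole vanishing question is therefore
decided by one number, the Euler characteristic of the complex link
(Corollary~\ref{sympl}, the only statement which uses~\cite{xz}).
Nonnegativity does not hold in the generality of Theorem~\ref{main}: we
construct nonnormal fourfolds with arbitrarily negative obstructions
(Theorem~\ref{negative}). We have not determined the sign for all normal
varieties; see Section~\ref{aco}.

\subsection{}
Our method is to compute $e_{x,S}$ as the index of a Hamiltonian vector field,
lifted to a logarithmic vector field on a resolution. For logarithmic indices
and their microlocal interpretation see~\cite{cm,lz}. Lemma~\ref{nozero} is an
analogue for vector fields of a theorem of Y.~Varshavsky on local
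terms~\cite{va}. The necessity of our condition is reduced to isolated
singularities by the torus argument of~\cite{em} and a convergence theorem of
H.~Hauser and G.~M\"uller~\cite{hm}. There we use the Koszul complex of a vector
field, as in~\cite{cl}, and a vanishing lemma obtained by wedging with a
nondegenerate 2-form. For symplectic varieties, vanishing theorems of this
kind are due to D.~Kaledin~\cite{ka} and B.~Tighe~\cite{ti}.

\section{Vanishing of Euler obstructions}
\label{van}

\subsection{Review of characteristic cycles}
We refer to~\cite[Chapter~IX]{ks} and~\cite{sch}. Let $Y$ be a complex manifold
with a Whitney stratification. For a constructible complex $\CF$ we write
$\CC(\CF)=\sum_\alpha c_\alpha(\CF)\,\ol{T^*_\alpha Y}$, normalized so that
$\CC(\BC_M)=(-1)^{\dim M}T^*_MY$ for a closed submanifold $M$. As
in~\cite{em,fk}, the Euler obstruction is $e_{\alpha,\beta}=c_\alpha(\BC_\beta)$,
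where $\BC_\beta$ is extended by zero. (Up to signs, this matrix is inverse to
that of MacPherson's local Euler obstructions.) If $\chi_\beta(\CF)$ is the Euler
characteristic of a stalk on $\beta$, then
\begin{equation}
\label{mult}
c_\alpha(\CF)=\sum_\beta e_{\alpha,\beta}\,\chi_\beta(\CF).
\end{equation}

Let $f$ be a holomorphic function vanishing at $x$. We denote by
$\Gamma_f\subset T^*Y$ the graph of $df$, and by $L_f=f^{-1}(t)\cap B$ the Milnor
fibre; here $B$ is a small ball around $x$, and $t\ne0$ is much smaller.
Suppose that $x\notin\beta$, and that $\Gamma_f$ does not meet the support of
$\CC(\BC_\beta)$ over $B\setminus x$. Then the local index formula gives the
intersection number over $x$:
\begin{equation}
\label{index}
(\CC(\BC_\beta)\cdot\Gamma_f)_x=-\chi_c(\beta\cap L_f).
\end{equation}

\subsection{Setup}
\label{setup}
Varieties are complex, algebraic and reduced. Let $X\subset\BA^N$ be an affine
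Poisson variety with bivector $\pi$. We write $H_f=\pi(df)=\{f,-\}$. We assume
that $X$ has finitely many symplectic leaves. That is, $X$ is a finite disjoint
union of smooth connected locally closed subvarieties whose tangent spaces are
the spans of the Hamiltonian vector fields.

A smooth variety of this kind is symplectic, since otherwise the zero divisor of
the Pfaffian, of odd dimension, would be a finite union of leaves. Hence the
leaves are the connected components of the smooth loci of $X$,
$X_{\rm sing}$, $(X_{\rm sing})_{\rm sing}$, and so on. In particular, every
vector field on $X$ is tangent to the leaves, and every leaf $S$ is the smooth
locus of $\ol S$. Hamiltonian flows extend to $\BA^N$ and are transitive on each
leaf, so the leaves satisfy the Whitney conditions.

Let $x$ be a point of a leaf $S'$. Cut $X$ by functions which restrict to local
coordinates on $S'$ centred at $x$. Near $x$ the resulting slice, with the Dirac
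bracket, is again a Poisson variety with finitely many leaves, and $e_{S',S}$
is the sum of the $e_{x,C}$ over its leaves $C\subset S$. So we assume, unless
otherwise stated, that $x$ is a 0-dimensional leaf. Let $(\CO,\fm)$ be its local
ring and $\hO$ the completion. Each $\CO/\fm^k$ is a Poisson algebra.

A function $f$ vanishing at $x$ is {\em generic} if
$d_xf\notin\ol{T^*_S\BA^N}$ for all leaves $S\ne x$. Translation by the
differential of a function vanishing on $X$ preserves these conormal varieties.
So genericity is a dense open condition on the class of $f$ in $\fm/\fm^2$.
For generic $f$, the point $x$ is an isolated zero of $H_f$,
and~\eqref{index} becomes
\begin{equation}
\label{link}
e_{x,S}=-\chi_c(S\cap L_f)\qquad(S\ne x).
\end{equation}

\subsection{The criterion}
Let $v$ be a formal vector field on a germ of complex space, vanishing at the base
point. It has a Jordan decomposition modulo each power of the maximal ideal.
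The semisimple parts define a derivation $v_s$ of the completed local ring.
Let $I(v)$ be the ideal generated by the image of $v_s$. We call its zero set,
in the spectrum of the completed local ring, the {\em centre} of $v$.

The {\em linear part} of $v$ is its action on the Zariski cotangent space.
It is nilpotent if and only if $v_s=0$. If it is invertible, the centre is
the closed point. A local homomorphism which intertwines two vector fields also
intertwines their semisimple parts.

We call $x$ {\em hyperbolic} if the centre of $H_f$ is $\{x\}$ for some
$f\in\hO$. For example, let $x$ be an isolated fixed point of a Hamiltonian
torus action, as in~\cite{fk}. Then $x$ is hyperbolic: take for $f$ the
Hamiltonian of a general cocharacter.

\begin{thm}
\label{main}
Let $X$ be a Poisson variety with finitely many symplectic leaves, and let $x$ be
a 0-dimensional leaf. Then $e_{x,S}=0$ for all leaves $S\ne x$ if and only if
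$x$ is hyperbolic. More precisely, let $f$ be generic, let $Z\subset\Spec\hO$
be the centre of $H_f$, and let $S\ne x$ be a leaf.

a) If $Z$ does not meet $S$, then $e_{x,S}=0$.

b) If $Z$ meets $S$, and meets $\ol S\setminus S$ only at $x$, then $e_{x,S}>0$.
\end{thm}

Here subsets of $X$ are pulled back along $\Spec\hO\to X$.

\subsection{The logarithmic index}
\label{log}
We use the following construction for two kinds of pairs $(W,\partial W)$:
\begin{itemize}
\item $W=\ol S$ for a leaf $S$ of positive dimension, and
$\partial W=\ol S\setminus S$;
\item $W$ is a normal germ of even positive dimension, smooth outside its base
point $x$, and $\partial W=\{x\}$.
\end{itemize}
Put $d=\dim W$ and $W^\circ=W\setminus\partial W$. Vector fields on $W$ are
holomorphic and tangent to $\partial W$.

Let $\rho:\wt W\to W$ be the functorial resolution~\cite[Theorems~3.36, 3.45]{ko};
if $W$ is a smooth germ, blow up $x$ instead. It is a composition of blow-ups
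over $\partial W$, and $D=\rho^{-1}(\partial W)$ is a simple normal crossing
divisor. Since $\rho$ is compatible with local analytic isomorphisms, local flows
lift. So a vector field $v$ on $W$ lifts to a section $\wt v$ of the vector
bundle $\CT=T_{\wt W}(-\log D)$. By a zero of $\wt v$ we always mean a zero of
this section. It lies over a zero of $v$.

If $y$ is an isolated zero of $v$, we define $\ind_y(v)$ as the intersection
number of $\wt v$ with the zero section of $\CT$ along the compact set
$\rho^{-1}(y)$. For $y\in W^\circ$ this is the Poincar\'e--Hopf index. The sum of
the indices in a ball is constant under deformations of $v$ which have no zeros
on the boundary sphere.

\begin{lem}
\label{ind}
Let $v$ have an isolated zero at $x$, and let $f(x)=0$ and $v(f)=0$. Assume that
near each point $y\ne x$ close to $x$ there is a vector field $u$ with
$u(f)(y)\ne0$. Then $\ind_x(v)=(\CC(\BC_{W^\circ})\cdot\Gamma_f)_x$.
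\end{lem}

\begin{proof}
Regard $\sigma=d(f\circ\rho)$ as a section of $\CT^*$. Since
$\sigma(\wt u)=u(f)\circ\rho$, it has no zeros outside $\rho^{-1}(x)$.
A Hermitian metric turns it into a smooth section $\sigma^\sharp$ of $\CT$ with
$\sigma(\sigma^\sharp)=|\sigma|^2$. As $\sigma(\wt v)=0$, the sections
$(1-s)\wt v+s\sigma^\sharp$, $0\le s\le1$, have no zeros outside $\rho^{-1}(x)$.
The antilinear isomorphism $\CT^*\to\CT$ preserves orientation because $d$ is
even. Hence $\ind_x(v)$ is the intersection number of $\sigma$ with the zero
section of $\CT^*$.

In coordinates where $D=\{z_1\cdots z_r=0\}$, the inverse image of this zero
section under $T^*\wt W\to\CT^*$ is given by $z_i\xi_i=0$ for $i\le r$ and
$\xi_i=0$ for $i>r$. Its cycle is $\sum_IT^*_{D_I}\wt W$, where $D_I$ runs over
the intersections of components of $D$, including $D_\emptyset=\wt W$.
By inclusion--exclusion this is $\CC(\BC_{\wt W\setminus D})$. So $\ind_x(v)$ is
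the intersection number of $\CC(\BC_{\wt W\setminus D})$ with
$\Gamma_{f\circ\rho}$. Characteristic cycles commute with proper direct images,
and $R\rho_*\BC_{\wt W\setminus D}=\BC_{W^\circ}$. The lemma follows from the
projection formula.
\end{proof}

The lemma applies to $W=\ol S$ and $v=H_f$ whenever $x$ is an isolated zero of
$H_f$. Indeed, $H_f(f)=0$ and $H_g(f)=-H_f(g)$.

\begin{lem}
\label{nozero}
Let $y\in\partial W$ be an isolated zero of $v$. If the centre of $v$ at $y$ is
contained in $\partial W$, then $\ind_y(v)=0$.
\end{lem}

\begin{proof}
We show that $\wt v$ has no zeros over $y$. Suppose that $z$ is one, and let
$t_1,\dots,t_r$ be equations of the components of $D$ through $z$.
Then $\wt v(t_i)\in t_i\fm_z$, so the linear part of $\wt v$ at $z$ kills
$d_zt_i$. In suitable formal coordinates $\wt v_s$ is linear and diagonal.
So the centre of $\wt v$ is a formal submanifold, whose cotangent space is the
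generalized kernel of the linear part. The $t_i$ restrict to part of a
coordinate system on it, hence it is not contained in $D$. But $\rho$ maps it
into the centre of $v$, and so into $\partial W$. This is a contradiction.
\end{proof}

\subsection{Proof of the vanishing}
Part a) of Theorem~\ref{main} is trivial if $x\notin\ol S$. Otherwise
$e_{x,S}=\ind_x(H_f|_{\ol S})$ by Lemma~\ref{ind}, and this is zero by
Lemma~\ref{nozero}. The vanishing at a hyperbolic point now follows from
the next lemma.

\begin{lem}
If $x$ is hyperbolic, then the centre of $H_h$ is $\{x\}$ for some generic $h$.
\end{lem}

\begin{proof}
Choose $f\in\fm\hO$ such that $I(H_f)$ has finite colength $c$. Put
$Q=\CO/\fm^{c+1}$ and $r=\dim Q$. For any $h$, the image of $I(H_h)$ in $Q$ is
the image of the linear map
$$Q\otimes Q\to Q,\qquad a\otimes b\mapsto a\,H_h^r(b).$$
This map depends polynomially on the class of $h$ in $\fm/\fm^{c+1}$. So its
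corank is at most $c$ on a dense open set, which contains a generic $h$.
For this $h$ the local ring $\hO/(I(H_h)+\fm^{c+1}\hO)$ has length at most $c$,
so it is killed by $\fm^c$. By Nakayama's lemma $\fm^c\subset I(H_h)$.
\end{proof}

\section{Nonvanishing of Euler obstructions}
\label{nonvan}

\subsection{Logarithmic forms on isolated singularities}
\label{forms}
In this subsection and the next, $(W,x)$ is a normal germ of dimension $d=2n>0$,
smooth outside $x$, and $\omega$ is a nondegenerate holomorphic 2-form on
$W^\circ=W\setminus x$. We do not assume that $\omega$ is closed.
We take a small contractible Stein representative with link $K$, and put
\begin{gather*}
A^{p,q}=H^q(\wt W,\Omega^p(\log D)),\qquad
B^{p,q}=H^q(\wt W,\Omega^p(\log D)(-D)),\\
C^{p,q}=H^q(D,\Omega^p(\log D)|_D).
\end{gather*}
There is an exact sequence
\begin{equation}
\label{les}
A^{p,q-1}\to C^{p,q-1}\to B^{p,q}\to A^{p,q}\to C^{p,q}.
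\end{equation}
The following facts hold for all isolated singularities; see~\cite{st1,st2}, and
also~\cite[Section~2]{fl}.
\begin{itemize}
\item[(H1)] $B^{p,q}=0$ for $p+q>d$. By local duality, the restriction
$A^{p,q}\to H^q(W^\circ,\Omega^p)$ is injective for $p+q<d$.
\item[(H2)] The de Rham complex $\Omega^\bullet(\log D)(-D)$ has zero
hypercohomology. Thus $\Omega^\bullet(\log D)$ and $\Omega^\bullet(\log D)|_D$
both compute $H^*(K,\BC)$.
\item[(H3)] The spectral sequence $C^{p,q}\Rightarrow H^{p+q}(K,\BC)$ degenerates
at $E_1$, and gives the Hodge filtration $F$ of the mixed Hodge structure
of the link.
\item[(H4)] $H^k(K)$ has weights at most $k$ for $k<d$, and
$H^{2d-1-k}(K)\cong H^k(K)^*(-d)$.
\end{itemize}

\begin{lem}
\label{hodge}
If $d\ge4$, then $A^{p,q}=B^{p,q}=0$ for all $q>p$.
\end{lem}

\begin{proof}
Forms of degree at most $d-2$ on $W^\circ$ extend holomorphically to
$\wt W$~\cite{ss}. So $\omega$ extends, and so does the generator $\omega^n$ of
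the canonical sheaf. Hence $W$ is canonical, and therefore rational~\cite{el}.
On the resolution of a rational isolated singularity, holomorphic $p$-forms with
$p>0$ are sections of $\Omega^p(\log D)(-D)$~\cite[2.1]{cf}. For $p<n$,
multiplication by $\omega^{n-p}$ is thus a map
$$\Omega^p(\log D)\to\Omega^{d-p}(\log D)(-D),$$
which is an isomorphism over $W^\circ$. Let $q>p$ and $p+q<d$. By (H1) we have
$B^{d-p,q}=0$, so the injective map $A^{p,q}\to H^q(W^\circ,\Omega^p)$ is zero.
This proves
\begin{equation}
\label{low}
A^{p,q}=0\qquad(q>p,\ p+q<d).
\end{equation}

Now let $k<d$ and $p\le\lceil k/2\rceil$. By~\eqref{low}, $A^{a,k-a}=0$ for $a<p$.
Hence the composition
$$\BH^k(\Omega^{\ge p}(\log D))\to\BH^k(\Omega^{\ge p}(\log D)|_D)
=F^pH^k(K)\subset H^k(K)$$
is surjective. This has two consequences.

First, $F^{\lceil k/2\rceil}H^k(K)=H^k(K)$. By (H4), for $k<d$ the group $H^k(K)$
vanishes if $k$ is odd and has type $(k/2,k/2)$ if $k$ is even. By duality, for
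$k\ge d$ it vanishes if $k$ is even and has type $((k+1)/2,(k+1)/2)$ if $k$ is
odd. So $C^{p,q}=0$ for all $q>p$.

Second, $\BH^k(\Omega^{\ge p}(\log D))$ maps onto $F^pH^k(K)$, so
$A^{p,k-p}\to C^{p,k-p}$ is surjective. Take $k=p+q-1$, where $q>p$ and $p+q<d$.
Then~\eqref{les} and~\eqref{low} give $B^{p,q}=0$.

Next let $q>p$ and $p+q=d$. By (H2) the spectral sequence with $E_1=B^{*,*}$
converges to zero. The differentials leaving the position $(p,q)$ land in total
degree $d+1$, and vanish by (H1). Those entering it come from the positions
$(p-r,q+r-1)$, where the groups have just been shown to vanish. Hence
$B^{p,q}=0$. Together with (H1), this gives $B^{p,q}=0$ for all $q>p$. Finally,
$A^{p,q}=0$ for $q>p$ by~\eqref{les}.
\end{proof}

\subsection{The index at an isolated singularity}

\begin{prop}
\label{isolated}
Let $(W,x)$ and $\omega$ be as in~\ref{forms}. Let $f$ vanish at $x$ and have no
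critical points on $W^\circ$. Suppose that the vector field $v=\omega^{-1}(df)$,
extended to $W$ by normality, vanishes at $x$ and has nilpotent linear part.
Then $\chi_c(W\cap L_f)<0$.
\end{prop}

\begin{proof}
First let $d=2$. The field $v$ is tangent to the fibres of $f$, and has no zeros
on the Riemann surface $W\cap L_f$. The normalization of $W\cap f^{-1}(0)\cap B$
is a union of discs, and $v$ has some order $k_i$ at the centre of the $i$-th
disc. The boundary of $W\cap L_f$, together with $v$, is a small deformation of
the boundary of these discs. So the Poincar\'e--Hopf theorem gives
$$-\chi_c(W\cap L_f)=\sum_i(k_i-1).$$
Take $h\in\fm_x$ of the least possible order $m$ on the $i$-th disc. Then
$v(h)\in\fm_x$ has order $m+k_i-1$, so $k_i\ge1$. If $k_i=1$, then all $v^r(h)$
have order $m$. This is impossible, since $v^r(h)\in\fm_x^2$ for large $r$.
Hence all $k_i\ge2$, as required.

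Now let $d\ge4$. An isolated singularity is algebraic~\cite[Theorem~3.8]{ar}, so
we may take $W$ affine and $\rho$ algebraic. By Lemma~\ref{ind}
and~\eqref{index}, we have to prove that $\ind_x(v)>0$. Near $D$, the ideal of
zeros of $\wt v$ contains a power of $\fm_x$. So a change of $v$ of sufficiently
high order at $x$ alters neither the index nor the linear part. The function $f$
will not be used again, and we may assume that $v$ is algebraic, with $x$ as its
only zero.

Let $Z_v\subset\wt W$ be the zero scheme of $\wt v$; it is projective. Consider
the Koszul complex of contraction with $\wt v$,
$$\CK=[\Omega^d(\log D)\to\dots\to\Omega^1(\log D)\to\CO_{\wt W}],$$
placed in degrees $-d,\dots,0$. It is exact outside $Z_v$. By Riemann--Roch with
supports~\cite[Sections~14.1, 18.3]{fu}, $\chi(\wt W,\CK)$ is the degree of the
localized top Chern class of $(\CT,\wt v)$, that is, $\ind_x(v)$.
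By Lemma~\ref{hodge}, $\BH^i(\CK)=\BH^i(\CK(-D))=0$ for $i>0$. On the other hand,
$\CK^\vee\otimes\Omega^d_{\wt W}[d]\cong\CK(-D)$, so $\BH^{-i}(\CK)$ is Serre dual
to $\BH^i(\CK(-D))$. Therefore
$$\ind_x(v)=\dim\BH^0(\wt W,\CK).$$
The composition $\CO_{\wt W}\to\CK\to\CO_{Z_v}$ sends 1 to 1. So it remains to see
that $Z_v\ne\emptyset$.

Choose an effective divisor $D'$ supported on $D$ such that $-D'$ is very ample
over $W$. The ideal $J=\rho_*\CO(-D')$ is stable under $v$. Hence $v$ acts
linearly on $J/\fm_xJ$, and the embedding $D\subset\BP((J/\fm_xJ)^*)$ is
equivariant. By Borel's fixed point theorem the flow fixes a point $z\in D$.
Since $v_s=0$, the semisimple part of $\wt v$ at $z$ kills all functions pulled
back from $W$. It is therefore zero, as $\rho$ is birational. If $t$ is an
equation of a component of $D$ through $z$, then $(\wt v(t)/t)(z)$ is an
eigenvalue of the linear part of $\wt v$, and so it vanishes. Thus $z\in Z_v$.
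\end{proof}

\subsection{Formal torus actions}
\label{tori}
We return to the setup of~\ref{setup}. An action of a torus on $\hO$ is
understood to be algebraic on each $\CO/\fm^k$. For $f\in\hO$, the generalized
eigenspaces of $H_f$ grade the Poisson algebras $\CO/\fm^k$ by a finitely
generated subgroup $\Lambda\subset\BC$. So the torus
$\sA_f=\Hom(\Lambda,\BC^\times)$ acts on $\hO$ by Poisson automorphisms, and its
fixed locus is the centre of $H_f$. This action need not converge.

\begin{lem}
\label{conjug}
a) Two actions of a torus on $\hO$ which agree on $\fm/\fm^2$ are conjugate by an
automorphism of the algebra $\hO$ which is the identity on $\fm/\fm^2$.

b) Let two tori act on $\hO$, rescaling the bracket by constants. After
conjugating one of them by an automorphism which rescales the bracket, they
commute.
\end{lem}

\begin{proof}
Let $C_k\subset\Aut(\CO/\fm^k)$ be the variety of solutions modulo $\fm^k$. It is
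nonempty by the conjugacy of maximal tori. In a) we apply this in the solvable
group generated by the two tori and the unipotent kernel of
$\Aut(\CO/\fm^k)\to\mathrm{GL}(\fm/\fm^2)$. In b) we apply it in the group of
automorphisms which rescale the bracket. Since $\BC$ is uncountable, a decreasing
sequence of nonempty constructible sets has nonempty intersection. So we can
choose, one after another, compatible points of the $C_k$ which lift to every
higher level.
\end{proof}

The next lemma is the torus case of a theorem of Hauser and M\"uller~\cite{hm}.
We include a proof of the form we need.

\begin{lem}
\label{converge}
Let a torus $\sA$ act on $\hO$. There is an embedding of the analytic germ $(X,x)$
into a representation $V$ of $\sA$, with $x\mapsto0$ and with $\sA$-stable image,
such that the induced action on $\hO$ is conjugate to the given one by an
automorphism $\gamma$ which is the identity on $\fm/\fm^2$.
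\end{lem}

\begin{proof}
Let $x=0\in\BA^N$, and let $X$ be given by polynomials $G_l$. Extend the action on
$T_xX$ to a linear action on $V=\BA^N$, diagonal in coordinates $y$. Lifting the
classes of the $y_i$ to eigenvectors in $\hO$, we obtain a formal substitution
$\phi(y)\equiv y\bmod(y)^2$ such that the ideal $(G_l(\phi))$ is $\sA$-stable.
It is generated by finitely many eigenvectors $F_j$. Let $m_1,\dots,m_s$ be
nonconstant monomials generating $\BC[y]^{\sA}$. Each weight space of $\BC[y]$ is
a finite module over this ring. So $F_j$ is obtained by the substitution $p_i=m_i$
from a finite sum
$$\Phi_j=\sum_ku_{jk}(p_1,\dots,p_s)\,m_{jk}(y),$$
where the $u_{jk}$ are power series and the $m_{jk}$ are monomials of the weight
of $F_j$.

The $G_l(\phi)$ and the $\Phi_j$ generate the same ideal of $\BC[[p,y]]$ modulo
the $p_i-m_i$. This is a finite system of polynomial equations in $\phi$, the
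$u_{jk}$ and auxiliary series, with the constraint that the $u_{jk}$ depend only
on $p$. By the nested approximation theorem~\cite{po}, a formal solution of such
a system can be approximated to any order by a solution in algebraic power
series satisfying the same constraint. Substituting $p_i=m_i$, we get a convergent
$\phi'\equiv y\bmod(y)^2$ such that $(G_l(\phi'))$ is generated by eigenvectors.
Then $(\phi')^{-1}$ is the required embedding, and $\gamma$ is given by
Lemma~\ref{conjug}~a).
\end{proof}

\subsection{Proof of the nonvanishing}
We prove part b) of Theorem~\ref{main}. Replacing $X$ by $\ol S$, we may assume
that $S$ is the smooth locus of $X$; let $2n$ be its dimension. Apply
Lemma~\ref{converge} to $\sA=\sA_f$, and put $W=X\cap V^{\sA}$. The automorphism
$\gamma$ carries $Z$ to the completion of $W$ and preserves the singular locus.
So the germ $W$ has positive dimension, and $W\setminus x\subset S$.
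In particular, $W\setminus x$ is smooth, with tangent spaces $(T_yS)^{\sA}$.

Since $H_f(f)=0$, the class of $f$ in $\fm/\fm^2$ is invariant. Represent it by an
invariant linear function $\ell$ on $V$, which is then generic. Take the ball
$B$ invariant under the compact form $\sA^c$ of $\sA$. Passing to the fixed points
of a compact torus does not change $\chi_c$. So, as in~\cite{em},
formula~\eqref{link} gives
\begin{equation}
\label{local}
e_{x,S}=-\chi_c(S\cap L_\ell)=-\chi_c(W\cap L_\ell).
\end{equation}

The convergent action need not preserve $\pi$. It preserves the formal bivector
$\widehat\pi=\gamma_*\pi$, which we now approximate. Let
$M=\Hom(\Omega^2_X,\CO_X)$ be the finite module of germs of holomorphic bivectors
at $x$, so that $\widehat\pi$ lies in its completion $\widehat M$. Choose
$\pi'\in M$ congruent to $\widehat\pi$ modulo $\fm^2\widehat M$. Averaging over
$\sA^c$ preserves this congruence, so we may take $\pi'$ invariant.
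It need not satisfy the Jacobi identity.

We claim that $\pi'$ is nondegenerate on $S$ near $x$. The complement of $S$ has
codimension at least 2. So for $\beta\in M$ the function
$\Pf(\beta)=\beta^n/\pi^n$ extends from $S$ to the normalization of $X$. The map
$\Pf$ comes from a multilinear map of finite modules, so it extends to the
completions. The bivector $\widehat\pi$ is nondegenerate on the regular locus
of $\Spec\hO$. Hence $\Pf(\widehat\pi)$ has no zeros in codimension 1, and is a
unit. As $\Pf(\pi')$ is congruent to it modulo $\fm$, the claim follows.

It follows that the component of $\pi'$ in $\Lambda^2((T_yS)^{\sA})$ is a
nondegenerate bivector $\pi_W$ on $W\setminus x$. The covector $d_y\ell$ is
invariant and nonzero on $T_yS$, so it is nonzero on $T_yW$. The invariant field
$v=\pi'(d\ell)$ is tangent to $W$, where it equals $\pi_W(d\ell)$. On $X$ it
vanishes at $x$ and has the same linear part as $H_f$. The cotangent space of $W$
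at $x$ is a quotient of $(\fm/\fm^2)^{\sA}$, which is the generalized kernel of
this linear part. So $v|_W$ has nilpotent linear part.

Let $W_i$ be the normalizations of the branches of $W$. They have even positive
dimension, and $W\setminus x$ is the disjoint union of the punctured $W_i$.
The field $v$ extends to $W_i$ by normality. It preserves the ideal generated by
$\fm$, hence also its radical, the maximal ideal. Its semisimple part kills the
image of $\widehat\CO_W$. The domain $\widehat\CO_{W_i}$ is finite over this
image, so the semisimple part is zero. Thus Proposition~\ref{isolated} applies
to each $W_i$, with $\omega=\pi_W^{-1}$ and the function $\ell$.
By~\eqref{local}, $e_{x,S}>0$. This proves b).

If $x$ is not hyperbolic, then $Z$ meets some leaf $S\ne x$. Part b) applies to
such a leaf of least dimension. This completes the proof of
Theorem~\ref{main}.\qed

\section{The sign of Euler obstructions}
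\label{sign}

\subsection{Locally conical varieties}
We call $X$ {\em locally conical} if its completed local ring at every point is
the completion of a positively graded algebra. No compatibility with the bracket
is required.

\begin{thm}
\label{positive}
Let $X$ be a locally conical affine Poisson variety with finitely many leaves, and
let $S'$ be a leaf. There are a vector field $u$ on $X$ and a ball $B$ such that,
for every leaf $S$,
$$e_{S',S}=\#\{y\in S\cap B:\ u(y)=0\}.$$
In particular $e_{S',S}\ge0$, so that all the cycles $\CC(\BC_S)$ are effective.
\end{thm}

\begin{proof}
Choose $x\in S'$ and a polynomial $f$ vanishing at $x$ such that $f|_{S'}$ has a
nondegenerate critical point at $x$, and $d_xf\notin\ol{T^*_S\BA^N}$ for
$S\ne S'$. Then $x$ is the only zero of $H_f$ in the closure of a small ball $B$.
We take $B$ to meet only those leaves whose closures contain $x$. The graph
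$\Gamma_f$ is transversal to $T^*_{S'}\BA^N$. So by Lemma~\ref{ind}, if $\dim S>0$
and $x\in\ol S$, then
$$e_{S',S}=(\CC(\BC_S)\cdot\Gamma_f)_x=\ind_x(H_f|_{\ol S}).$$

Let $\Theta$ be the module of algebraic vector fields on $X$. Let
$\CV\subset\Theta$ be the finite-dimensional space spanned by $H_f$, by a finite
set of generators of $\Theta$, and by the products of these generators with the
coordinates. For every $y\in X$ the map $\CV\to\Theta/\fm_y^2\Theta$ is
surjective. The Euler derivation of the completed local ring at $y$ lies in the
completion of $\Theta$. Hence $\CV$ contains a field which vanishes at $y$ and has
invertible linear part there.

For a leaf $T$ and $y\in T$, evaluation maps $\CV$ onto $T_yT$. So the pairs
$(y,u)\in T\times\CV$ with $u(y)=0$ form a vector bundle over $T$ of total
dimension $\dim\CV$. The pairs with noninvertible linear part form a
constructible set, which meets every fibre in a proper closed subset. Its
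dimension is less than $\dim\CV$. Therefore a general $u\in\CV$ has invertible
linear part at each of its zeros. In particular, these zeros are isolated.

Take such a $u$ close to $H_f$. Then $\ind_x(H_f|_{\ol S})$ is the sum of
$\ind_y(u|_{\ol S})$ over the zeros $y\in\ol S\cap B$. A zero in $S$ contributes 1.
At a zero $y\in\ol S\setminus S$ the centre of $u$ is $\{y\}$, so the
contribution is 0 by Lemma~\ref{nozero}. In the remaining cases the formula is
clear: both sides are 0 if $x\notin\ol S$, and both are 1 if $S=\{x\}$.
\end{proof}

\subsection{Negative obstructions}
The idea of the following example is that a degenerate Hamiltonian field can have
infinitely many invariant symplectic surfaces. We turn many of them into leaves.

\begin{thm}
\label{negative}
For every $r\ge2$ there is an irreducible affine Poisson fourfold $X$ with finitely
many leaves and smooth normalization, with a 0-dimensional leaf $x$ and open
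leaf $S$, such that $e_{x,S}\le3-r$.
\end{thm}

\begin{proof}
{\em The surfaces.} Take coordinates $z=(z_1,z_2)$, $w=(w_1,w_2)$ on $\BA^4$, with
symplectic form $dz_1\wedge dz_2+dw_1\wedge dw_2$. In this proof $\fm$ is the
ideal of the origin. Let $g(z)=z_1^2+z_2^3$. The linear part of $H_g$ is
nilpotent. Let $\phi_j$, $1\le j\le r$, be its formal flow at time $j$.
For $i\ne j$, the operator $e^{iH_g}-e^{jH_g}$ on $\BC[[z]]$ is $H_g$ times an
invertible operator. So the components of $\phi_i-\phi_j$ generate the ideal of
zeros of $H_g$, namely $(z_1,z_2^2)$.

Let $\psi_j$ be a polynomial map congruent to $\phi_j$ modulo $\fm^{10r}$.
By Nakayama's lemma, the components of $\psi_i-\psi_j$ also generate
$(z_1,z_2^2)$ at the origin. Put $(a_j,b_j)=w-\psi_j(z)$. Then
$\delta_j=\{a_j,b_j\}=1+\det d\psi_j$ equals 2 at the origin. Choose an affine
neighbourhood $U=\Spec P$ of the origin on which all $\delta_j$ are invertible,
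and on which the graphs $\Delta_j$ of the $\psi_j$ meet pairwise only at the
origin. The $\Delta_j$ are smooth symplectic surfaces. Put $I_j=(a_j,b_j)\subset P$
and $J_j=\prod_{i\ne j}I_i$. Since $I_i+I_j\supset\fm^2$, we have
\begin{equation}
\label{prim}
I_j+J_j^5\supset\fm^{10r}.
\end{equation}

{\em The variety.} Define
$$R=\{h\in P:\ \{h,I_j\}\subset I_j\ \text{for all }j\},\qquad X=\Spec R.$$
This is a Poisson subalgebra of $P$, and it contains the ideal
$\fc=\prod_jI_j^2$. We use the following correction. If $h\in P$, and
$\alpha\equiv\{h,a_j\}$, $\beta\equiv\{h,b_j\}$ modulo $I_j$, then
\begin{equation}
\label{corr}
h'=h-(\beta a_j-\alpha b_j)/\delta_j\quad\text{satisfies}\quad
\{h',I_j\}\subset I_j.
\end{equation}
For $h\in J_j^3$ we can take $\alpha,\beta\in J_j^2$. Then $h'\in J_j^2$, and
therefore $h'\in R$. This element agrees with $h$ on $\Delta_j$ and vanishes on the
other $\Delta_i$. By~\eqref{prim}, the image of $R$ in $\prod_jP/I_j$ thus has
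finite codimension. So $P/\sqrt{\fc}$ is a finite $R$-module, and hence so are
$P/\fc$ and $P$. By the Artin--Tate lemma, $R$ is finitely generated.

The finite map $U\to X$ is an isomorphism outside the zero set of $\fc$.
The functions $h'$ show that it is bijective, and that it embeds each
$S_j=\Delta_j\setminus0$. The Hamiltonian fields of $R$ are tangent to all
$\Delta_j$, and so vanish at the origin. Those of the $h'$ span the tangent spaces
of $S_j$. So the leaves of $X$ are the image $x$ of the origin, the $S_j$, and
$S=U\setminus\bigcup_j\Delta_j$.

{\em The function.} Let $F=g(z)+g(w)$. The field $H_F$ is tangent to the formal
graph of each $\phi_j$. So $\{F,a_j\}$ and $\{F,b_j\}$ lie in $I_j+\fm^{10r}$.
By~\eqref{prim} they are congruent modulo $I_j$ to some
$\alpha_j,\beta_j\in J_j^5$. Put
$$f=F-\sum_j(\beta_ja_j-\alpha_jb_j)/\delta_j.$$
The $i$-th summand lies in $I_j^2$ for $i\ne j$, so $f\in R$ by~\eqref{corr}.
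Modulo $\fm^6$ we have $f\equiv F$ and $f|_{\Delta_j}\equiv2g(z)$. So $f$ has Milnor
number 4 on $U$ and Milnor number 2 on each $\Delta_j$. The corresponding Milnor
fibres have Euler characteristics $-3$ and $-1$. By~\eqref{index},
$$3-r=-\chi_c(S\cap L_f)=e_{x,S}+\sum_je_{S_j,S}\,n_{S_j}+n_S,$$
where $n_T=(\ol{T^*_T\BA^N}\cdot\Gamma_f)_x\ge0$. The slice to $S_j$ is a surface,
so either a) or b) of Theorem~\ref{main} applies to each of its 2-dimensional
leaves. Hence $e_{S_j,S}\ge0$, and $e_{x,S}\le3-r$.
\end{proof}

\section{Applications to symplectic singularities}

\subsection{Cones}
For a normal cone the criterion of Theorem~\ref{main} is algebraic.

\begin{prop}
\label{cone}
In the setup of~\ref{setup}, assume that $X$ is normal, that
$\BC[X]=\BC\oplus\bigoplus_{l>0}R_l$ is graded with vertex $x$, and that
$\{R_l,R_m\}\subset R_{l+m-w}$ with $w>0$. Then $e_{x,S}=0$ for all $S\ne x$ if and
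only if $X$ has a Hamiltonian $\BC^\times$-action with $x$ as its only fixed point.
The Hamiltonian can be taken in $R_w$.
\end{prop}

\begin{proof}
Such an action makes $x$ hyperbolic. Conversely, let the obstructions vanish.
By Theorem~\ref{main}, some torus $\sA_f$ has fixed locus $\{x\}$ in $\Spec\hO$.
By Lemma~\ref{conjug}~b), a conjugate $\sA$ of it, which still preserves the
bracket, commutes with the grading. So $\sA$ preserves each $R_l$ and acts
algebraically on $X$. Its fixed locus is a cone in which $x$ is isolated, so it
is $\{x\}$. Let $u$ be the vector field of a cocharacter of $\sA$ with the same
fixed locus. Let $E$ be the Euler field, and $\omega$ the symplectic form on the
smooth locus. The form $\theta=\iota_u\omega$ is closed and has weight $w$, so
$w\theta=d(\theta(E))$. By normality $\theta(E)\in R_w$.
\end{proof}

In particular, let a normal $X$ satisfy the assumptions of~\cite[2.2]{fk}, except
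possibly the one on fixed points. Then that assumption is equivalent to the
conclusion of~\cite[Theorem~2.4]{fk}. Indeed, $u$ comes from an element of the
reductive Lie algebra. We may replace this element by its semisimple part, and
conjugate it into the Cartan subalgebra.

\subsection{Complex links and characteristic cycles}
A variety with symplectic singularities in the sense of Beauville~\cite{be} has
finitely many leaves~\cite[Theorem~2.3]{ka}. By~\cite[Theorems~1.2, 6.2]{xz}, its
completion at any point is isomorphic, compatibly with the symplectic forms, to the
completion at the vertex of a conical symplectic singularity of positive weight.
We call the latter a conical model.

\begin{cor}
\label{sympl}
Let $X$ have symplectic singularities. Then $e_{S',S}\ge0$ for all leaves $S',S$.
Let $x$ be a 0-dimensional leaf, and let $L=X\cap L_f$, with $f$ generic, be its
complex link.

a) $\chi_c(L)\le0$. Equality holds if and only if a conical model at $x$ has a
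Hamiltonian $\BC^\times$-action with a single fixed point.

b) Let $X$ have a projective symplectic resolution. Then the multiplicity
$c_x(\IC(X))$ is at least the total dimension of the stalk $\IC(X)_x$. Equality
holds under exactly the same condition as in~a).
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{positive}. By~\eqref{link},
$\chi_c(L)=-\sum_{S\ne x}e_{x,S}$. So $\chi_c(L)\le0$, with equality if and only if
$x$ is hyperbolic. This depends only on the Poisson algebra $\hO$, and
Proposition~\ref{cone} gives a). The fibres of a symplectic resolution have no odd
cohomology~\cite[2.12]{ka}. By the decomposition theorem, the stalks of $\IC(X)$
lie in even degrees. So $\chi_S(\IC(X))$ is the total dimension of a stalk, which
is positive. Now b) follows from~\eqref{mult}.
\end{proof}

\begin{rem}
\label{square}
The minimality in Theorem~\ref{main}~b) is needed. Let $\Sigma$ be a normal Poisson
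surface, symplectic outside a singular point $o$, and put
$e=e_{o,\Sigma\setminus o}$. Let $X=\Sym^2\Sigma$ and $x=2o$, and let $S$ be the
open leaf. The functions $h(y_1)+h(y_2)$ span $\fm/\fm^2$, so for general $h$ both
this function and $h$ are generic. Characteristic cycles are multiplicative under
external products. Hence the number~\eqref{index} is $e^2$ for
$(\Sigma\setminus o)^2$, and it is $e$ for the diagonal. Thus
$e_{x,S}=\binom e2$. For $\Sigma$ of type $D$ or $E$ we have $e=1$, so $e_{x,S}=0$.
But in this case $X$ is a finite quotient of $\BA^4$ without invariants of degrees
1 and 2. So every $H_f$ has nilpotent linear part, and its centre is all of
$\Spec\hO$.
\end{rem}

\section{A conjecture}
\label{aco}
The varieties of Theorem~\ref{negative} are not normal, and we expect that this is
unavoidable.

\begin{conj}
If $X$ is a normal Poisson variety with finitely many symplectic leaves, then
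$e_{S',S}\ge0$ for all leaves $S',S$.
\end{conj}

This holds for isolated singularities by Theorem~\ref{main}, and for locally
conical varieties by Theorem~\ref{positive}. Remark~\ref{square}, for a surface
$\Sigma$ which is not quasihomogeneous, gives further evidence. We have no proof
in general.

\end{document}
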